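\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{obs}[1]{\refstepcounter{equation}\label{#1}\begin{itemize}\item[(\theequation)]}{\end{itemize}}
\newcommand{\Ker}{\mathsf{Ker}\,}
\newcommand{\im}{\mathsf{Im}\,}

\begin{document}

\title[Homomorphism induction by shortening zigzags]{Homomorphism induction\\ by shortening zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homomorphism induction theorem of Goswami and Janelidze decides, by chasing two subgroups, whether a zigzag in their self-dual theory of groups induces a homomorphism. We prove it by induction on the number of left-pointing arrows. A single self-dual operation lowers this number by one and leaves the chasing of subgroups unchanged. The universal isomorphism theorem follows, and the homomorphisms obtained are those of the original definition.
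\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a short proof of the main result of Goswami and Janelidze \cite{GJ}, the homomorphism induction theorem, and of its corollary, the universal isomorphism theorem. Everything is derived from the axioms, and no result of \cite{GJ} is assumed.

\medskip

Mac~Lane's study \cite{M50} of duality for groups raised the problem of basing the homomorphism theorems of non-abelian groups on self-dual axioms. The structure introduced in \cite{GJ} to solve it is now called a \emph{noetherian form}. Its examples include semi-abelian categories and Grandis exact categories, and many more have been found recently \cite{DJN}. The isomorphism theorems \cite{GJ}, the refinement theorem for subnormal series \cite{DGJ} and the Snake Lemma \cite{DGJRV} are all obtained there in one way. One writes down a zigzag of homomorphisms, chases the smallest and the largest subgroups along it in the manner of \cite{M63}, and concludes that the zigzag induces the required homomorphism.

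Both in \cite{GJ} and in the detailed account \cite{DGJRV}, the last step is justified by erecting over the zigzag a ``pyramid'', made of triangles and of four kinds of diamonds. One shows that chasing across the pyramid does not depend on the path, finds when its two sides, which are iterated subquotients, collapse, and obtains uniqueness from an isomorphism between any two pyramids over the same base.

We replace this with one operation on zigzags. If $\im m\subseteq\im g$ and $\Ker g\subseteq\Ker p$, then the first isomorphism theorem turns the chase $pg^{-1}m$ into a homomorphism. A longer chase can be cut into such triples, after inserting terms $p^{-1}p$ and $mm^{-1}$ which have no effect on it. For five arrows, the case of the Snake Lemma, this reads
$$f_2\,g_2^{-1}f_1\,g_1^{-1}f_0=(f_2\,g_2^{-1}m)\,(m^{-1}f_1\,p^{-1})\,(p\,g_1^{-1}f_0).$$
The outer brackets are direct image maps of homomorphisms and the middle one is an inverse image map, so five arrows have become three. The same step shortens a zigzag of any length, and repeating it proves the theorem.

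The proof occupies Section~\ref{SecRed} and involves no pyramids. Since \cite{GJ} uses them in the very definition of an induced homomorphism, we check in Section~\ref{SecPyr} that this definition unfolds to ours. We thus recover the original theorem in full, with the same induced homomorphism.

\section{The language}

We use the language of \cite{GJ}. Its undefined terms are \emph{groups}, \emph{homomorphisms} and their composites, \emph{subgroups} and their inclusions, and the \emph{direct image} $fA$ and \emph{inverse image} $f^{-1}B$ of a subgroup under a homomorphism. To \emph{dualize} a statement, reverse all homomorphisms and all inclusions, and exchange direct with inverse images.

The smallest, or \emph{trivial}, subgroup of a group $X$ is written $1$, and the largest is written $X$. For $f\colon X\to Y$ we put $\Ker f=f^{-1}1$ and $\im f=fX$. Subgroups of the form $\Ker f$ are \emph{normal}, and those of the form $\im f$ are \emph{conormal}. A string such as $pg^{-1}m$ denotes a composite of direct and inverse image maps.

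A homomorphism $m$ is an \emph{embedding} if each $f$ with the same codomain and with $\im f\subseteq\im m$ can be written as $f=mu$ for exactly one $u$. Dually, $e$ is a \emph{projection} if each $f$ with the same domain and with $\Ker e\subseteq\Ker f$ can be written as $f=ve$ for exactly one $v$.

\section{The axioms and their first consequences}

These are the axioms of \cite{GJ}. Each is self-dual.
\begin{description}
\item[Axiom 1] Groups and homomorphisms form a category, and the subgroups of each group form a poset. Direct and inverse images respect identities and composites, and $fA\subseteq B\Leftrightarrow A\subseteq f^{-1}B$.
\item[Axiom 2] Each poset of subgroups is a bounded lattice, and the equalities $ff^{-1}B=B\wedge\im f$ and $f^{-1}fA=A\vee\Ker f$ always hold.
\item[Axiom 3] For each conormal subgroup $S$ of $G$ there is given a homomorphism $\iota_S$ into $G$, with $\im\iota_S\subseteq S$, through which every $f$ with $\im f\subseteq S$ factors uniquely. Dually, for each normal $S$ there is given $\pi_S$ out of $G$, with $S\subseteq\Ker\pi_S$, through which every $f$ with $S\subseteq\Ker f$ factors uniquely.
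\item[Axiom 4] Each homomorphism $f$ equals $\iota_{\im f}\,\theta\,\pi_{\Ker f}$ for some isomorphism $\theta$.
\item[Axiom 5] Normal subgroups are closed under binary joins, and conormal subgroups under binary meets.
\end{description}

We need four elementary facts and their duals. They are known from \cite{GJ}, and we include the arguments. By Axiom~1, the image maps form a Galois connection. They are therefore monotone, direct images preserve joins and inverse images preserve meets. In particular,
\begin{obs}{oGal}
$f1=1$, and $f(A\vee\Ker f)=fA$, and $\Ker f\subseteq f^{-1}B$.
\end{obs}
An isomorphism acts on subgroups by order isomorphisms, so its kernel is trivial and its image is largest. If $S=\im f$, then $f$ factors through $\iota_S$, whence $\im\iota_S=S$. The universal property of an embedding now gives:
\begin{obs}{oUniv}
$\iota_S$ is an embedding with image $S$. Embeddings are monomorphisms. The embeddings with the same image as a given embedding $n$ are exactly the composites $nu$ with $u$ an isomorphism.
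\end{obs}
Next,
\begin{obs}{oKer}
$m$ is an embedding if and only if $\Ker m=1$. Hence embeddings are closed under composition and satisfy $m^{-1}mA=A$.
\end{obs}
To see this, write $m=\iota\theta\pi$ as in Axiom~4. By (\ref{oUniv}), $m$ is an embedding exactly when $\pi$ is an isomorphism. By the dual of (\ref{oUniv}), this happens exactly when $\pi$ has the same kernel as the identity, and $\Ker\pi=\Ker m$. The remaining claims follow from Axioms 1 and~2.

By a \emph{factorization} of $g$ we shall always mean an equality $g=ne$ in which $e$ is a projection and $n$ is an embedding. Axiom~4, (\ref{oKer}) and its dual show that
\begin{obs}{oFac}
every $g$ has a factorization, and any factorization $g=ne$ has $\im n=\im g$ and $\Ker e=\Ker g$.
\end{obs}

\section{Reduction of zigzags and homomorphism induction}\label{SecRed}

Consider homomorphisms
$$\xymatrix{M\ar[r]^-{m} & Y & X\ar[l]_-{g}\ar[r]^-{p} & Q}$$
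with $\im m\subseteq\im g$ and $\Ker g\subseteq\Ker p$. Choose a factorization $g=ne$. By (\ref{oFac}), there are unique $u$ and $v$ with $m=nu$ and $p=ve$. We put
$$[p,g,m]=vu\colon M\to Q.$$

\begin{lemma}\label{lemThree}
The homomorphism $[p,g,m]$ does not depend on the factorization. Its direct and inverse image maps are $pg^{-1}m$ and $m^{-1}gp^{-1}$.
\end{lemma}

\begin{proof}
By (\ref{oUniv}) and (\ref{oFac}), any other factorization is $(n\theta)(\theta^{-1}e)$ for an isomorphism $\theta$, and it gives $(v\theta)(\theta^{-1}u)=vu$. By (\ref{oKer}) and its dual, on subgroups we have
$$pg^{-1}m=v(ee^{-1})(n^{-1}n)u=vu,\qquad m^{-1}gp^{-1}=u^{-1}(n^{-1}n)(ee^{-1})v^{-1}=u^{-1}v^{-1},$$
as required.
\end{proof}

A \emph{zigzag} is a finite row of groups, its \emph{nodes}, in which any two neighbours are joined by a homomorphism pointing either right or left. To \emph{chase} a subgroup \emph{forward} is to carry it from the first node to the last, taking direct images along right-pointing arrows and inverse images along left-pointing ones. Chasing \emph{backward} is chasing forward along the mirror image of the zigzag.

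Identity arrows have no effect on chasing. We insert as few of them as are needed to give a zigzag the \emph{alternating} form
\begin{equation}\label{eqZ}
\xymatrix@C=22pt{X_0\ar[r]^-{f_0} & Y_0 & X_1\ar[l]_-{g_1}\ar[r]^-{f_1} & Y_1 & \cdots\ar[l]_-{g_2}\ar[r]^-{f_{k-1}} & Y_{k-1} & X_k\ar[l]_-{g_k}\ar[r]^-{f_k} & Y_k,}
\end{equation}
where $k\geqslant 0$. Call such a zigzag $Z$ \emph{reducible} when $k\geqslant 1$ and
\begin{equation}\label{eqEnds}
\im f_0\subseteq\im g_1,\qquad \Ker g_k\subseteq\Ker f_k.
\end{equation}
In this case we have, for $1\leqslant i\leqslant k$, homomorphisms $m_i\colon M_i\to Y_{i-1}$ and $p_i\colon X_i\to Q_i$ with
\begin{equation}\label{eqMP}
\im m_i=\im f_{i-1}\wedge\im g_i,\qquad \Ker p_i=\Ker g_i\vee\Ker f_i.
\end{equation}
Namely, we take $m_1=f_0$ and $p_k=f_k$, and for the others we take the $\iota$'s and $\pi$'s supplied by Axioms 3 and~5. The \emph{reduct} $Z'$ of $Z$ is the zigzag
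$$M_1\xrightarrow{[p_1,g_1,m_1]}Q_1\xleftarrow{[p_1,f_1,m_2]}M_2\xrightarrow{[p_2,g_2,m_2]}\cdots\xleftarrow{[p_{k-1},f_{k-1},m_k]}M_k\xrightarrow{[p_k,g_k,m_k]}Q_k.$$
All these brackets are defined, by (\ref{eqMP}). The reduct is alternating, has the same end nodes $M_1=X_0$ and $Q_k=Y_k$ as $Z$, and has $k-1$ left-pointing arrows.

\begin{lemma}\label{lemRed}
Chasing along $Z'$ agrees with chasing along $Z$, in both directions.
\end{lemma}

\begin{proof}
Whenever $\Ker p=\Ker g\vee\Ker f$, Axiom~2 and (\ref{oGal}) give
\begin{equation}\label{eqP}
fp^{-1}pg^{-1}S=f(g^{-1}S\vee\Ker g\vee\Ker f)=fg^{-1}S.
\end{equation}
Dually, whenever $\im m=\im f\wedge\im g$,
\begin{equation}\label{eqM}
g^{-1}mm^{-1}fS=g^{-1}fS.
\end{equation}
By Lemma~\ref{lemThree}, the forward chase along $Z'$ is
$$(p_kg_k^{-1}m_k)(m_k^{-1}f_{k-1}p_{k-1}^{-1})\cdots(p_2g_2^{-1}m_2)(m_2^{-1}f_1p_1^{-1})(p_1g_1^{-1}m_1).$$
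Delete each $p_i^{-1}p_i$ by (\ref{eqP}) and each $m_im_i^{-1}$ by (\ref{eqM}). As $p_k=f_k$ and $m_1=f_0$, what remains is $f_kg_k^{-1}\cdots f_1g_1^{-1}f_0$, the forward chase along $Z$. The claim for the backward chase is dual.
\end{proof}

We say that a zigzag \emph{induces} a homomorphism $h$ when its alternating form (\ref{eqZ}) can be reduced $k$ times in succession, and $h$ is the one arrow that is left.

\begin{theorem}[Homomorphism Induction Theorem]\label{thmHIT}
A zigzag induces a homomorphism if and only if
\begin{itemize}
\item[(a)] the trivial subgroup of its first node chases forward to the trivial subgroup of its last node, and
\item[(b)] the largest subgroup of its last node chases backward to the largest subgroup of its first node.
\end{itemize}
That homomorphism is then unique, its direct image map is the forward chase, and its inverse image map is the backward chase.
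\end{theorem}

\begin{proof}
The reduct is determined by the zigzag, so there is at most one induced homomorphism $h$. By Lemma~\ref{lemRed}, the image maps of $h$ are the two chases. Since $h$ preserves the trivial subgroup and $h^{-1}$ the largest one, (a) and (b) are necessary.

Conversely, let (\ref{eqZ}) satisfy (a) and (b). If $k=0$, it induces $f_0$. If $k\geqslant1$, the chase in (a) ends at a subgroup of the form $f_kg_k^{-1}S$, and the chase in (b) at one of the form $f_0^{-1}g_1T$. Hence
$$f_k\Ker g_k\subseteq f_kg_k^{-1}S=1,\qquad X_0=f_0^{-1}g_1T\subseteq f_0^{-1}\im g_1,$$
which gives (\ref{eqEnds}). So the reduct exists. By Lemma~\ref{lemRed} it again satisfies (a) and (b), and induction on $k$ completes the proof.
\end{proof}

\begin{corollary}[Universal Isomorphism Theorem]\label{corUIT}
If the forward and the backward chase both take the trivial subgroup to the trivial subgroup and the largest to the largest, then the zigzag induces an isomorphism.
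\end{corollary}

\begin{proof}
By the theorem, it induces a homomorphism with trivial kernel and largest image. By (\ref{oKer}), this is an embedding with the same image as an identity, so by (\ref{oUniv}) it is an isomorphism.
\end{proof}

The same computation yields the description of induced homomorphisms of ordinary groups found in \cite[Theorem~3.5]{GJ}. Regard each homomorphism as a relation, read $g^{-1}$ as the opposite relation, and call $f_kg_k^{-1}\cdots g_1^{-1}f_0$ the \emph{relation of the zigzag}.

\begin{theorem}
A zigzag of ordinary groups induces a homomorphism exactly when its relation is a function, and the two then coincide.
\end{theorem}

\begin{proof}
The equality $pg^{-1}m=vu$ of Lemma~\ref{lemThree} holds for relations, since $e$ is surjective and $n$ is injective. So do (\ref{eqP}) and (\ref{eqM}), since there $p^{-1}p=f^{-1}fg^{-1}g$ and $mm^{-1}=gg^{-1}ff^{-1}$, while $ff^{-1}f=f$ and $g^{-1}gg^{-1}=g^{-1}$. Thus reduction preserves the relation, which therefore equals the induced homomorphism when that exists. Conversely, if the relation is a function, then it relates the identity element only to the identity element, which is (a), and it is everywhere defined, which is (b).
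\end{proof}

\section{Agreement with the original definition}\label{SecPyr}

We recall the definition from \cite{GJ}. A \emph{pyramid} $P$ over a zigzag with nodes $P_0^0,\dots,P_\ell^\ell$, its \emph{base}, is a commutative diagram with nodes $P_i^j$ for $0\leqslant i\leqslant j\leqslant\ell$. The node $P_i^j$ lies in layer $j-i$ and, when $i<j$, is joined to the nodes $P_i^{j-1}$ and $P_{i+1}^j$ below it. The cells are thus triangles along the base and diamonds above them. Upward arrows are projections, downward arrows are embeddings, and the cells obey three rules.
\begin{itemize}
\item[(P1)] The upper sides of a triangle form a factorization of its base arrow. If the lower sides of a diamond are composable, its upper sides form a factorization of their composite.
\item[(P2)] If both lower sides of a diamond point up, so do its upper sides, and the kernel of its diagonal is the join of the kernels of the lower sides.
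\item[(P3)] If both lower sides point down, the dual of (P2) holds.
\end{itemize}
Axioms 3--5 allow a pyramid to be built over any zigzag, one layer at a time. Its \emph{roof}, called the principal horizontal zigzag in \cite{GJ}, runs through $P_0^0,P_0^1,\dots,P_0^\ell,P_1^\ell,\dots,P_\ell^\ell$. Say that $P$ \emph{yields} $h$ when the left-pointing arrows of the roof are isomorphisms, and $h$ is the composite of the roof after these are inverted. In \cite{GJ}, the homomorphism induced by a zigzag is by definition the one that a pyramid over it yields.

\begin{theorem}\label{thmPyr}
Let $P$ be any pyramid over a zigzag $Z$. Then $P$ yields $h$ if and only if $Z$ induces $h$ in the sense of Section~\ref{SecRed}.
\end{theorem}

\begin{proof}
We may take $Z$ to be alternating, because an identity arrow can be inserted at any node $P_t^t$ by doubling the two slanted lines through that node. Explicitly, let $s\colon\{0,\dots,\ell+1\}\to\{0,\dots,\ell\}$ be the monotone surjection taking the value $t$ twice. Put $P_{s(i)}^{s(j)}$ in position $(i,j)$, and join adjacent copies of a node by identities, pointing left or right as the inserted one does. Each new cell is a triangle of identities, or a diamond with two opposite sides identities and the other two equal. Such cells obey the rules, and the roof gains only identities.

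We now use induction on $k$. For $k=0$ the roof is a factorization of $f_0$, and the claim is clear. For $k\geqslant1$ we show that removing the base and the first layer amounts to a reduction. The first layer factorizes the arrows of $Z$. By (P2) and (P3), the diagonals of the lowest diamonds are embeddings $\tilde m_i\colon\tilde M_i\to Y_{i-1}$ and projections $\tilde p_i\colon X_i\to\tilde Q_i$, with the images and kernels prescribed in (\ref{eqMP}). Here is the picture for $k=2$:
$$\xymatrix@C=14pt@R=20pt{
& & \tilde M_1\ar[dl]_-{u}\ar[dr]\ar@{..>}[rr] & & \tilde Q_1 & & \tilde M_2\ar[dl]\ar[dr]\ar@{..>}[ll]\ar@{..>}[rr] & & \tilde Q_2 & & \\
& \bullet\ar[dr]^-{n} & & \bullet\ar[dl]\ar[ur] & & \bullet\ar[ul]\ar[dr] & & \bullet\ar[dl]\ar[ur] & & \bullet\ar[ul]_-{v}\ar[dr]^-{n'} & \\
X_0\ar[ur]^-{e}\ar[rr]_-{f_0} & & Y_0 & & X_1\ar[ul]\ar[ur]\ar[ll]^-{g_1}\ar[rr]_-{f_1} & & Y_1 & & X_2\ar[ul]\ar[ur]\ar[ll]^-{g_2}\ar[rr]_-{f_2} & & Y_2}$$
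By the definition of the bracket, the dotted composites are $[\tilde p_i,g_i,\tilde m_i]$ and $[\tilde p_i,f_i,\tilde m_{i+1}]$. Rule (P1) treats them as it treats base arrows, so the part of $P$ above them is a pyramid $\tilde P$ over the dotted zigzag. Among the nodes of this zigzag, only $\tilde M_1$ and $\tilde Q_k$ lie on the roof. Replacing the others by isomorphic groups, we may assume by (\ref{oUniv}) and its dual that their diagonals are the $\iota$'s and $\pi$'s of Axiom~3.

The roof of $P$ consists of two arrows $e,u$, then the roof of $\tilde P$, and then two arrows $v,n'$. We have $f_0=ne$ and $\tilde m_1=nu$. By (\ref{oUniv}) and (\ref{oFac}), $u$ is an isomorphism exactly when $\im\tilde m_1=\im f_0$, that is, when $\im f_0\subseteq\im g_1$. Dually, $v$ is an isomorphism exactly when $\Ker g_k\subseteq\Ker f_k$. So each side of the claimed equivalence forces $Z$ to be reducible, and we assume that it is.

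Then $a=u^{-1}e$ is a projection with $\tilde m_1a=f_0$, and $b=n'v^{-1}$ is an embedding with $b\tilde p_k=f_k$. In $\tilde P$, compose the arrows leaving $\tilde M_1$ with $a$, and those entering $\tilde Q_k$ with $b$. This alters only the end triangles, where (P1) still holds by (\ref{oKer}) and its dual. The result is a pyramid which yields $h$ exactly when $P$ does. Its base is $Z'$, because $[p,g,m]a=[p,g,ma]$ and $b[p,g,m]=[bp,g,m]$. The induction hypothesis now applies.
\end{proof}

In particular, all pyramids over a zigzag yield the same homomorphism as soon as one of them yields any, and the notion of Section~\ref{SecRed} does not depend on the choices made in Axiom~3. Theorem~\ref{thmHIT} and Corollary~\ref{corUIT} are therefore Theorem~3.3 and Corollary~3.4 of \cite{GJ}, including the assertion of uniqueness.

\section{Concluding remarks}

As Section~\ref{SecPyr} shows, the groups formed in a reduction already occur in the pyramid. The idea of dividing by joins of kernels and restricting to meets of images is thus that of Goswami and Janelidze, and the absorption of kernels in (\ref{eqP}) is also the final step in the proof of their Lemma~3.1. The bracket $[p,g,m]$ is the familiar passage from a relation to a homomorphism, for which see \cite[Chapter~II, \S6]{M63} in the case of modules. Inserting idempotents such as $p^{-1}p$ into a composite is a standard device in the calculus of relations, developed for exact categories in \cite{G12}.

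What we have changed is the point at which conditions (a) and (b) are used. In \cite{GJ,DGJRV} they enter after the whole pyramid has been built, and so they must be carried up to its roof and then analysed along two iterated subquotients. Here they are used at once, on the two outermost arrows, and the problem turns into a smaller one of the same kind. This is why we need neither the independence of chasing from the path, nor the criterion for a subquotient to collapse \cite[Lemma~3.2]{GJ}, nor isomorphisms of whole pyramids and the commutative ladders of zigzags that go with them.

Section~\ref{SecPyr} only reconciles two definitions. Wherever one needs a canonical homomorphism whose image maps are given by chasing, Section~\ref{SecRed} suffices, and it also gives a formula. For example, a zigzag (\ref{eqZ}) with $k=2$ that satisfies (a) and (b), such as the one defining the connecting homomorphism of the Snake Lemma, induces
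$$\bigl[\,[f_2,g_2,m],\ [p,f_1,m],\ [p,g_1,f_0]\,\bigr],\qquad\text{where } m=\iota_{\im f_1\wedge\im g_2},\quad p=\pi_{\Ker g_1\vee\Ker f_1}.$$

\end{document}
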